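\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{note}[theorem]{Note}

\DeclareMathOperator{\Sing}{Sing}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{A Short Proof that the Duncehat Surface Is Smoothable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short proof of Soukhanov's theorem that a normal crossing surface whose dual complex is the duncehat occurs as a degeneration of surfaces of general type with $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=9$. In Weierstrass coordinates $d$-semistability comes down to the equation $a+b=1$, and the obstructions to smoothing vanish because a nonzero section of a line bundle of degree $6$ cannot have $10$ zeros.
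\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact complex surface with normal crossings, that is, locally isomorphic to $\{x_1\cdots x_k=0\}\subset\CC^3$ with $k\le 3$. Its components may cross themselves. We assume that they are rational, and that so are the components of the curve $\Sing(X)$. A \textbf{smoothing} of $X$ is a proper flat family $X^\varepsilon$ over a disk in which $X^0=X$ and all other fibers are smooth.

\begin{definition}
The \textbf{dual complex} $\Delta_X$ has a vertex for each component of $X$, an edge for each component of $\Sing(X)$ and a triangle for each triple point. The ends of an edge correspond to the two sheets through the curve. The corners and sides of a triangle correspond to the three sheets and the three axes through the point.
\end{definition}

Smoothings of such surfaces have been studied since the work of Kulikov \cite{Ku} and Friedman \cite{Fr} on K3 surfaces. De Fernex, Koll\'ar and Xu \cite{dFKX} proved that degenerations of rationally connected varieties have contractible dual complexes, and remarked that they had no non-collapsible example. This led Soukhanov \cite{So1} to realize the simplest contractible non-collapsible complex, the duncehat, by a degeneration of surfaces of general type. His central fibers, called \textbf{constructs}, are recalled in Section~\ref{sec:example}. We prove his result in the following form.

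\begin{theorem}[\cite{So1}, \cite{So2}]\label{main}
\leavevmode
\begin{enumerate}
\item Every construct is a normal crossing surface with rational normalization and rational singular curve, and its dual complex is the duncehat.
\item In the $9$-dimensional space of constructs, the $d$-semistable ones form a nonempty smooth irreducible subvariety of dimension $7$.
\item Every $d$-semistable construct has a smoothing with smooth total space.
\item For small $\varepsilon\ne0$ the fiber $X^\varepsilon$ is a projective surface of general type with $K^2=1$, $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=9$.
\end{enumerate}
\end{theorem}

We know of two earlier proofs. Both study the obstruction mapping $X\mapsto T^1_X$ on the moduli space of locally trivial deformations, and both need these deformations to be unobstructed. In \cite{So1} the trivial bundle is shown to be a value of this mapping by a case-by-case analysis of its asymptotics, and the smoothing comes from a dimension count in the Kuranishi space. The rewritten version \cite{So2} replaces the asymptotics by a direct calculation. It obtains a smooth total space by relating the scheme structure of a fiber of the mapping to the group $H^2(X,T_X(\log))$.

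The proof below deals with one surface at a time, and has two steps. Three leading terms of one rational function give the $d$-semistability condition in closed form (Theorem~\ref{linear}). A count of the zeros of the logarithmic differential of the same function gives $H^2(X,T_X(\log))=0$ (Lemma~\ref{ten} and Theorem~\ref{vanish}). We need neither locally trivial deformations nor any information about the boundary behavior or the differential of the obstruction mapping.

The construct is Soukhanov's, as is the plan of testing its $d$-semistability with conormal forms, but no result of \cite{So1} or \cite{So2} is used. The same gluing without the last blow-up was studied earlier by Rollenske \cite{Ro}. His worked example has an equation of the shape \eqref{F}, and Lemma~\ref{nolinear} is a variant of his proof that $p_g=0$. One of his lemmas conflicts with Theorem~\ref{linear}; this is explained in Note~\ref{rollenske}. Removing obstructions by Serre duality and logarithmic forms is a standard device; see for instance \cite{LP}.

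\section{Recollection on smoothing}

We work with complex analytic spaces. Let $\nu\colon\bar X\to X$ be the normalization, $D\subset\bar X$ the preimage of $\Gamma=\Sing(X)$, and $C$ the normalization of $\Gamma$. The two sheets of $X$ along $\Gamma$ give two conormal line bundles $N_1^*,N_2^*$ on $C$. The dualizing sheaf $K_X$ is a line bundle, and $\nu^*K_X=K_{\bar X}+D$.

\begin{definition}[Friedman]
The surface $X$ is \textbf{$d$-semistable} if the line bundle $T^1_X=\mathcal{E}xt^1(\Omega^1_X,\OO_X)$ on $\Gamma$ is trivial.
\end{definition}

We use this condition in the following form, which goes back to \cite{Fr}.

\begin{claim}\label{test}
The surface $X$ is $d$-semistable if and only if $N_1^*\otimes N_2^*$ has a holomorphic section which vanishes only over the triple points, and whose leading terms on the three axes of each triple point $t_1t_2t_3=0$ are
\[
c\,t_1\,dt_2\,dt_3,\qquad c\,t_2\,dt_1\,dt_3,\qquad c\,t_3\,dt_1\,dt_2
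\]
with a common constant $c\neq0$. The products of differentials here are symmetric.
\end{claim}

\begin{proof}
Write $X$ locally as $\{f=0\}\subset\CC^3$. The partial derivatives of $f$ generate the ideal $I_\Gamma$, so the conormal sequence identifies $(T^1_X)^*$ with $(f)/fI_\Gamma$. At a double point, sending $f=x_1x_2$ to its quadratic part $dx_1\,dx_2$ identifies this bundle with $N_1^*\otimes N_2^*$. No choice is involved, since two local embeddings differ by a local automorphism of $\CC^3$. At a triple point the generator $f=t_1t_2t_3$ goes to $t_i\,dt_j\,dt_k$ on the $t_i$-axis. Finally, a function on the union of the axes is a triple of functions with the same value at the origin.
\end{proof}

A $d$-semistable surface carries a semistable log structure \cite{KN}, and with it a vector bundle $\Omega^1_X(\log)$ of rank two which extends the cotangent bundle of the smooth locus. In suitable local coordinates this bundle is generated by $dx_i/x_i$ for $i\le k$ and $dx_i$ for $i>k$, with the single relation $\sum_{i\le k}dx_i/x_i=0$. Two properties follow at once:
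\begin{itemize}
\item $\nu^*\Omega^1_X(\log)=\Omega^1_{\bar X}(\log D)$;
\item along $\Gamma$, a local section has opposite residues on the two sheets.
\end{itemize}
The dual bundle is denoted by $T_X(\log)$.

\begin{theorem}[{Kawamata--Namikawa \cite[Corollary 2.4]{KN}}]\label{KN}
Let $X$ be a compact normal crossing variety with a semistable log structure. If $H^2(X,T_X(\log))=0$, then $X$ has a smoothing with smooth total space.
\end{theorem}

Here $X$ need not be K\"ahler, and its components need not be smooth. We recall where the smoothness of the total space comes from. The vanishing gives a formal deformation with local equations $x_1\cdots x_k=\varepsilon$. Artin approximation in the Kuranishi space replaces it by a convergent one with the same equations modulo $\varepsilon^2$, and such equations define smooth threefolds.

\section{Example}\label{sec:example}

\begin{definition}
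The \textbf{duncehat} is obtained from a triangle with ordered corners by identifying its three sides, each directed from its smaller corner to its larger one.
\end{definition}

\textbf{Construct} \cite{So1}. Take two nodal plane cubics in general position, and let $S$ be the blow-up of eight of their nine common points. By general position we mean that $S$ is a del Pezzo surface of degree $1$ and that the strict transforms $P,Q$ are nodal curves in $|-K_S|$; special positions are treated in Note~\ref{special}. Every del Pezzo surface of degree $1$ with two distinct nodal anticanonical curves arises in this way.

Let $n_P,n_Q$ be the nodes. As $P\cdot Q=1$, the curves meet transversally at a single point $o$. Label the preimages of $n_P$ in the normalization of $P$ by $p_1,p_2$, and that of $o$ by $p_3$. Let $t$ be the coordinate with $(p_1,p_2,p_3)=(0,1,\infty)$. Define $q_1,q_2,q_3$ and a coordinate $s$ for $Q$ in the same way. We identify both normalizations with one line $C$ by
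\begin{equation}\label{glue}
s=\frac1{1-t},\qquad\text{so that}\qquad p_1=q_2,\quad p_2=q_3,\quad p_3=q_1 .
\end{equation}
Choose $z\in\CC\setminus\{0,1\}$, and let $\bar X\to S$ be the blow-up of the point $t=z$ of $Q$, with exceptional curve $E$. We keep the names $P,Q$ for the strict transforms. The construct $X$ is obtained from $\bar X$ by gluing $P$ to $Q$ along \eqref{glue}. Its holomorphic functions are those on $\bar X$ whose two pullbacks to $C$ agree.

\begin{claim}\label{dunce}
The surface $X$ has normal crossings, and $\Delta_X$ is the duncehat.
\end{claim}

\begin{proof}
Away from the three nodes of $D=P\cup Q$ we glue two smooth sheets along a smooth curve, which gives $x_1x_2=0$. At $p_1,p_2,p_3$ take the local parameters
\[
t_1=t,\qquad t_2=1-t,\qquad t_3=1/t .
\]
At each node of $D$, extend the parameters of its two branches to coordinates on $\bar X$ whose axes are these branches. By \eqref{glue} we get
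\[
\begin{array}{c|ccc}
 & t_1\text{-axis} & t_2\text{-axis} & t_3\text{-axis}\\ \hline
n_P & P & P & \\
o & & Q & P\\
n_Q & Q & & Q
\end{array}
\]
where an entry names the curve containing that axis. The three sheets are therefore glued into $\{t_1t_2t_3=0\}$, and $\Delta_X$ has one vertex, one edge and one triangle. Direct the edge from its $P$-end to its $Q$-end. The columns show that the sides are directed as $n_P\to n_Q$, $n_P\to o$ and $o\to n_Q$. This is the duncehat for the order $n_P<o<n_Q$.
\end{proof}

Del Pezzo surfaces of degree $1$ are the smooth sextics
\begin{equation}\label{W}
y^2=x^3+f_2(u,v)\,x^2+f_4(u,v)\,x+f_6(u,v)
\end{equation}
in $\PP(1,1,2,3)$, with $-K_S=\OO(1)$ \cite[\S8.3]{Do}. The sections of $\OO(1)$ are the linear forms in $u,v$, and they all vanish at $o$. We adapt these coordinates to $P$ and $Q$. For binary forms $A$ and $B$ of degrees $2$ and $4$, put
\begin{equation}\label{F}
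F=y^2-(u+v)xy-x^3+uv\,\bigl(xA(u,v)+B(u,v)\bigr),
\end{equation}
and write
\[
a=B(1,0),\qquad b=B(0,1).
\]
On the surface $F=0$ the curves $P=\{v=0\}$ and $Q=\{u=0\}$ have nodes at $x=y=0$. We label their branches by the parametrizations
\begin{equation}\label{param}
\begin{aligned}
P&:\quad (u,v,x,y)=\bigl(1,\,0,\,t(t-1),\,t^2(t-1)\bigr),\\
Q&:\quad (u,v,x,y)=\bigl(0,\,1,\,s(s-1),\,s^2(s-1)\bigr).
\end{aligned}
\end{equation}
Let $U\subset\CC^8$ be the Zariski open set of pairs $(A,B)$ for which $F=0$ is smooth.

\begin{lemma}\label{normal}
\leavevmode
\begin{enumerate}
\item The values of $(a,b)$ on $U$ are exactly the pairs with $ab\ne0$.
\item Every triple $(S,P,Q)$ with labeled branches is given by \eqref{F} and \eqref{param} for a unique point of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The surface misses the singular points of $\PP(1,1,2,3)$. On $P\cup Q$ the derivatives $F_x,F_y$ vanish together only at the two nodes, where $F_v=a$ and $F_u=b$ respectively. So the surface is smooth along $P\cup Q$ exactly when $ab\neq0$. The rest of it is a level set of the regular function $F/u^3v^3$ on the smooth variety $uv\ne0$. Changing the coefficient of $u^2v^2$ in $B$ adds a constant to this function, so all but finitely many values of that coefficient make the level set smooth.

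(2) Choose $u,v$ in \eqref{W} so that $P=\{v=0\}$ and $Q=\{u=0\}$. Up to weighted scaling, the remaining freedom is to rescale $u$ and $v$ and to add a quadratic form in $u,v$ to $x$. Add multiples of $u^2$ and $v^2$ to $x$ so that both nodes lie on $x=0$. Then $uv$ divides $f_4$ and $f_6$. Since the singular points are not cusps, the coefficients of $u^2$ and $v^2$ in $f_2$ are nonzero, and we rescale $u,v$ to make them $1/4$. Add a multiple of $uv$ to $x$ to get $f_2=(u+v)^2/4$. Substituting $y-(u+v)x/2$ for $y$ now gives \eqref{F}. The only choices were the signs of $u$ and $v$. These replace $t$ by $1-t$ and $s$ by $1-s$ respectively, so they are fixed by the labels.
\end{proof}

Thus the constructs are parametrized by the points $(A,B,z)$ of the $9$-dimensional variety $M=U\times(\CC\setminus\{0,1\})$.

\section{Smoothing}

Both steps of the proof use the function $h=v/u$. Its divisor is $P-Q$ on $S$ and $P-Q-E$ on $\bar X$.

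\subsection{Obstruction bundle}
We use the coordinates $t_i$ from Claim~\ref{dunce}, and write $f\approx g$ if $f/g$ is holomorphic with value $1$ at the point considered.

\begin{lemma}\label{leading}
We have
\[
h\approx\frac{t_1t_2}{a}\ \text{ at } n_P,\qquad
h\approx\frac{t_2}{t_3}\ \text{ at } o,\qquad
\frac1h\approx\frac{t_1t_3}{b}\ \text{ at } n_Q .
\]
\end{lemma}

\begin{proof}
The divisor of $h$ determines the monomials, so only the constants have to be found. At $n_P$ put $u=1$. By \eqref{F}, the functions $x,y$ are local coordinates on $S$, and $av=(x-y)y$ up to terms of order three. On $P$ we have $x-y=-t(1-t)^2$ and $y=-t^2(1-t)$, so the linear parts of $x-y$ and $y$ are $-t_1$ and $-t_2$. This gives the first formula.

The same calculation applies at $n_Q$, with the parameters $s$ at $q_1$ and $1-s$ at $q_2$. By \eqref{glue}, $s\approx-t_3$ and $1-s\approx-t_1$ at these points, which gives the third formula.

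At $o$, the function $vx/y$ vanishes on $P$ and equals $1/s=t_2$ on $Q$, while $ux/y$ vanishes on $Q$ and equals $1/t=t_3$ on $P$. Their ratio is $h$.
\end{proof}

\begin{theorem}\label{linear}
The construct $X$ is $d$-semistable if and only if
\[
a+b=1\qquad\text{and}\qquad z=1/a .
\]
\end{theorem}

\begin{proof}
Consider the meromorphic section $\sigma=dh|_P\otimes d(1/h)|_Q$ of the bundle $N_P^*\otimes N_Q^*$ on $C$, the conormal bundles being taken in $\bar X$. Away from $p_1,p_2,p_3$ it is holomorphic, and its only zero is a simple one at $t=z$, where $Q$ meets $E$. By Lemma~\ref{leading}, its leading terms at $p_1,p_2,p_3$ are
\[
\frac{t_1\,dt_2}{a}\otimes\frac{t_1\,dt_3}{b},\qquad
\frac{t_2\,dt_1}{a}\otimes\frac{dt_3}{t_2},\qquad
\frac{dt_2}{t_3}\otimes\frac{t_3\,dt_1}{b}.
\]
So $\sigma$ has a double zero at $p_1$ and is holomorphic and nonzero at $p_2$ and $p_3$. Up to a constant factor, the only section with divisor $p_1+p_2+p_3$ is therefore
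\[
\frac{1-t}{t(z-t)}\,\sigma .
\]
Its leading terms are
\[
\frac{t_1\,dt_2\,dt_3}{abz},\qquad
\frac{t_2\,dt_1\,dt_3}{a(z-1)},\qquad
\frac{t_3\,dt_1\,dt_2}{b}.
\]
By Claim~\ref{test}, $X$ is $d$-semistable exactly when $abz=a(z-1)=b$, that is, when $az=1$ and $b=1-a$.
\end{proof}

\begin{corollary}\label{seven}
The $d$-semistable locus in $M$ is isomorphic to a nonempty Zariski open subset of $\CC^7$.
\end{corollary}

\begin{proof}
By Lemma~\ref{normal}, $U$ meets the hyperplane $a+b=1$. On the intersection $a\neq0,1$, so $z=1/a$ is an allowed value.
\end{proof}

\subsection{Logarithmic forms on $S$}
The form $\theta=dh/h$ is a section of $\Omega^1_S(\log(P+Q))$, with residue $1$ along $P$ and $-1$ along $Q$.

\begin{lemma}\label{ten}
Every section of $\Omega^1_S(\log(P+Q))\otimes\OO(1)$ equals $\ell\theta$ for a linear form $\ell(u,v)$.
\end{lemma}

\begin{proof}
Let $R=\{F_y=0\}\in|\OO(3)|$ be the ramification curve of the double cover $S\to\PP(1,1,2)$. It is smooth because $S$ is, and connected because it is ample. The bundle $\OO(1)$ has degree $3$ on $R$.

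The only common zeros of $F_x$ and $F_y$ on $P\cup Q$ are $n_P$ and $n_Q$. At these points their linear parts in the local coordinates $x,y$ are $-y$ and $2y-x$, which are independent. As $F_x$ is a section of $\OO(4)$, it cuts on $R$ a divisor $n_P+n_Q+Z$ of degree $12$, where $Z$ has degree $10$ and is disjoint from $P\cup Q$.

In the chart $u=1$ we have $\theta=dv/v$, and the differentials on $S$ satisfy the single relation
\[
F_v\,dv=-F_x\,dx-F_y\,dy .
\]
At the points of $Z$ we have $F_v\neq0$, since $S$ is smooth. Hence $\theta$ vanishes on the subscheme $Z$. It has no other zeros: $dv\ne0$ wherever $(F_x,F_y)\neq(0,0)$, and along $P\cup Q$ the residues of $\theta$ are nonzero.

Now let $\eta$ be a section as in the statement. Since $K_S+P+Q=\OO(1)$, the product $\eta\wedge\theta$ is a section of $\OO(2)$. This bundle has degree $6$ on $R$, while $\eta\wedge\theta$ vanishes on the divisor $Z$ of degree $10$. So $\eta\wedge\theta$ vanishes on $R$, and then on all of $S$, because $\OO(2)(-R)=\OO(-1)$ has no sections. Thus $\eta=\ell\theta$ for a section $\ell$ of $\OO(1)$ on $S\setminus Z$, and $\ell$ extends across $Z$ by Hartogs' theorem.
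\end{proof}

\subsection{Vanishing of the obstructions}
The center of the last blow-up is a smooth point of $P\cup Q$. Hence $\nu^*K_X=K_{\bar X}+D$ is the pullback of $K_S+P+Q=\OO(1)$. In particular, the pullback $L$ of $K_X$ to $C$ has degree $1$, and a linear form $\ell(u,v)$ gives two sections $\ell|_P$ and $\ell|_Q$ of $L$.

\begin{lemma}\label{nolinear}
If $\ell|_P=\ell|_Q$, then $\ell=0$.
\end{lemma}

\begin{proof}
As $\ell$ vanishes at $o$, the common section vanishes at both $p_3$ and $q_3=p_2$. Since $\deg L=1$, it is zero. So $\ell$ is divisible by both $u$ and $v$.
\end{proof}

\begin{theorem}\label{vanish}
If the construct $X$ is $d$-semistable, then $H^2(X,T_X(\log))=0$.
\end{theorem}

\begin{proof}
By Serre duality on the compact Gorenstein space $X$ \cite{RR}, this group is dual to $H^0(X,\Omega^1_X(\log)\otimes K_X)$. Let $\eta$ belong to the latter. On $\bar X\setminus E$, which is $S$ minus a point, $\nu^*\eta$ is a section of $\Omega^1_S(\log(P+Q))\otimes\OO(1)$. It extends to $S$ by Hartogs' theorem, so it equals $\ell\theta$ by Lemma~\ref{ten}. The residues of $\eta$ on the two sheets are then $\ell|_P$ and $-\ell|_Q$. They are opposite, so $\ell=0$ by Lemma~\ref{nolinear}, and $\eta=0$.
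\end{proof}

Theorem~\ref{KN} now applies.

\begin{corollary}\label{smooth}
Every $d$-semistable construct has a smoothing with smooth total space.
\end{corollary}

\section{Some calculations and prospects}

Claim~\ref{dunce} and Corollaries~\ref{seven} and~\ref{smooth} give parts (1)--(3) of Theorem~\ref{main}. It remains to find the invariants of $X^\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{main}(4)]
Since $\nu^*K_X$ is the pullback of $\OO(1)$, we have $K_X^2=1$ and $h^0(-K_X)=0$. A section of $K_X$ pulls back to a linear form with $\ell|_P=\ell|_Q$, so $h^0(K_X)=0$ by Lemma~\ref{nolinear}. By constancy of intersection numbers and semicontinuity, these three equalities also hold on the connected surface $X^\varepsilon$ for small $\varepsilon$.

A smooth compact surface with $K^2>0$ is projective, and is either rational or of general type \cite[Chapters IV and VI]{BHPV}. On a rational surface Riemann--Roch gives $h^0(-K)\ge K^2+1$, so $X^\varepsilon$ is of general type. Therefore $\chi(\OO)\ge1$ \cite[Chapter VII]{BHPV}, and $h^{2,0}=0$ forces $h^{1,0}=0$. By Noether's formula the Euler number is $12-K^2=11$, so $h^{1,1}=9$.
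\end{proof}

The two notes below are not needed for Theorem~\ref{main}.

\begin{note}\label{special}
The families in \cite{So1} also contain constructs whose eight points are in special position or infinitely near. For these $-K_S$ is nef and big, and the anticanonical model of $S$ is a sextic with du Val points away from $P\cup Q$. The reduction to \eqref{F} and the proof of Theorem~\ref{linear} use smoothness only along $P\cup Q$, so the criterion and the dimension count are unchanged.

Such a construct $X$, if $d$-semistable, is also smoothable. Vary the coefficient of $u^2v^2$ in $B$, and resolve the du Val points simultaneously after a finite base change \cite{Br}. Blowing up and gluing in this family deforms $X$ to constructs covered by Corollary~\ref{smooth}. The Kuranishi family of $X$ is complete at all nearby points \cite{Gr}, so it has smooth fibers arbitrarily close to $X$.
\end{note}

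\begin{note}\label{rollenske}
Gluing $S$ itself along \eqref{glue} gives the stable surfaces $Y$ of \cite{Ro}. The bundle $T^1_Y$ has degree $1$, so a nonzero section has exactly one zero, and this zero is not the triple point. Such a section is the same thing as a trivialization of $T^1_X$ for the construct obtained by blowing up its zero. By Theorem~\ref{linear},
\[
H^0(Y,T^1_Y)\neq0\quad\Longleftrightarrow\quad a+b=1 .
\]
The last lemma in Section 4 of the arXiv version of \cite{Ro} asserts that this group always vanishes. Its proof blows up the triple point in a deformation $t_1t_2t_3=\varepsilon$ and treats the new central fiber as reduced, whereas the exceptional plane has multiplicity $3$. The formula above confirms that lemma off the hyperplane $a+b=1$. The conclusion of \cite{Ro} that a general $Y$ is not smoothable is therefore unaffected.
\end{note}

Soukhanov shows in \cite{So2} that the smoothed surfaces are moreover minimal and simply connected, and conjectures that they are deformation equivalent to the Barlow surface. We do not reprove the former or address the latter. Since the $d$-semistable locus is irreducible and explicit, one could approach the conjecture by choosing a convenient pair $(A,B)$ with $a+b=1$.

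\begin{thebibliography}{50}

\bibitem{BHPV} Wolf Barth, Klaus Hulek, Chris Peters and Antonius Van de Ven, \textsl{Compact Complex Surfaces}, second edition, Springer, 2004.

\bibitem{Br} Egbert Brieskorn, \textsl{Die Aufl\"osung der rationalen Singularit\"aten holomorpher Abbildungen}, Math. Ann. 178 (1968), 255--270.

\bibitem{dFKX} Tommaso de Fernex, J\'anos Koll\'ar and Chenyang Xu, \textsl{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017), 103--129; arXiv:1212.1675.

\bibitem{Do} Igor Dolgachev, \textsl{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{Fr} Robert Friedman, \textsl{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983), 75--114.

\bibitem{Gr} Hans Grauert, \textsl{Der Satz von Kuranishi f\"ur kompakte komplexe R\"aume}, Invent. Math. 25 (1974), 107--142.

\bibitem{KN} Yujiro Kawamata and Yoshinori Namikawa, \textsl{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994), 395--409.

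\bibitem{Ku} Viktor Kulikov, \textsl{Degenerations of K3 surfaces and Enriques surfaces}, Math. USSR-Izv. 11 (1977), 957--989.

\bibitem{LP} Yongnam Lee and Jongil Park, \textsl{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. 170 (2007), 483--505.

\bibitem{RR} Jean-Pierre Ramis and Gabriel Ruget, \textsl{Complexe dualisant et th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe}, Publ. Math. IH\'ES 38 (1970), 77--91.

\bibitem{Ro} S\"onke Rollenske, \textsl{A new irreducible component of the moduli space of stable Godeaux surfaces}, Manuscripta Math. 149 (2016), 117--130; arXiv:1404.7027.

\bibitem{So1} Lev Soukhanov, \textsl{Non-collapsible dual complexes and fake del Pezzo surfaces}, arXiv:1906.10610.

\bibitem{So2} Lev Soukhanov, \textsl{A surface degeneration with non-collapsible contractible dual complex}, arXiv:2012.10995.

\end{thebibliography}
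\end{document}
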